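\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Ht}{\widetilde{\mathcal{H}}}
\DeclareMathOperator{\Tr}{Tr}

\title{Tensor Renormalization Group at Low Temperatures\\
without Gauge Transformations or Disentanglers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kennedy and Rychkov constructed an exact, analytic renormalization group (RG)
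map for 2D tensor networks which contracts all small perturbations of a mixture
of two ground states. We give a simpler proof of their theorem, with the same
domain, rescaling factor and bounds. We cut a $4\times4$ block into four pieces
in a new way, and then regroup the pieces. No operator is inserted on any bond,
and before normalization the map is a polynomial in the perturbation. The proof
works for any finite number of ground states, so it also covers the
high-temperature fixed point. We then give a short derivation of the
first-order transition, with quadratic error bounds for the jump of the
magnetization.
\end{abstract}

\tableofcontents

\section{Introduction}

Tensor RG \cite{LN} writes the partition function of a lattice model as a
network of identical tensors, and replaces this network by a coarser one.
Kennedy and Rychkov showed that, for infinite-dimensional tensors, this can be
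done exactly and with rigorous bounds, first at high temperature \cite{KR1} and
then at low temperature \cite{KR2}. In the second case the Ising model in a
magnetic field, and its small perturbations, are described by tensors
\begin{equation}\label{eq:AaB}
 A(\alpha,B)=\alpha A^{(+)}+(1-\alpha)A^{(-)}+B .
\end{equation}
Here $A^{(\pm)}$ are the two ground states, $\alpha$ encodes the field, and $B$
is small. The main theorem of \cite{KR2}, restated below as
Theorem~\ref{th:main}, provides an analytic RG map that contracts $B$. The point
$(\alpha,B)=(\frac12,0)$ is then a discontinuity fixed point in the sense of
Nienhuis and Nauenberg \cite{NN}. An earlier rigorous realization of such a
fixed point, in terms of contours, is due to Gaw\k{e}dzki, Koteck\'y and
Kupiainen \cite{GKK}.

The map of \cite{KR2} is a composition of three maps. A gauge transformation
removes some first-order terms. A blocking step puts the others in a special
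``corner'' form. Finally a disentangler, an idea taken from \cite{EV}, cancels
one second-order diagram; this operator is an exponential and has to be
factorized order by order. The later $2\times1$ map of Ebel, Kennedy and
Rychkov \cite{EKR}, which treats high temperatures, also uses a gauge
transformation and a disentangler.

Here we prove the theorem by one operation: a ring of four tensors is rewritten
as another ring with the same value. Rewriting rings is the idea of the
numerical loop-TNR algorithm \cite{YGW}. Its rigorous use was proposed by
Kennedy, in unpublished notes which we know only through \cite{Ebel}, and was
developed by Ebel \cite{Ebel} for the 3D high-temperature phase. Our notion of a
small corner tensor is modelled on \cite[Sec.~4]{Ebel}. In that work the
rewriting replaces the disentangler, but it is still preceded by the gauge
transformation and the reduction to corner form. We show that in 2D neither is
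needed, even when several phases are present, and that the full contraction
factor of \cite{KR2} comes out. We keep two devices of \cite{KR1,KR2}: separating
terms by disjoint index sets, and moving powers of the small parameter between
the factors of a product. No result of these papers is used in the proofs.

Sec.~\ref{sec:tensors} fixes notation. Sec.~\ref{sec:strategy} states the
theorem and explains the plan, and Sec.~\ref{sec:map} contains the proof.
Sec.~\ref{sec:free} deduces the first-order transition.
Sec.~\ref{sec:final} lists some open questions.

\section{Tensors}\label{sec:tensors}

A tensor is a complex array with finitely many legs, each indexed by a countable
set. All our tensors have finite Hilbert--Schmidt norm $\|\cdot\|$, the $\ell_2$
norm of the array. Tensors with different index sets are extended by zero before
they are added or contracted. If $X$ is a contraction of $X_1,\dots,X_n$ in which
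no bond joins a tensor to itself, then
\begin{equation}\label{eq:CS}
 \|X\|\le\|X_1\|\cdots\|X_n\| .
\end{equation}
To see this, attach the tensors one at a time and use Cauchy--Schwarz. The same
bound for absolute values shows that the sums converge absolutely, so we may
regroup them freely. We write $Z(A,L_x,L_y)$ for the contraction of copies of a
4-leg tensor $A$ on the periodic $L_x\times L_y$ square lattice.

Fix a countably infinite set $\I$ and a finite nonempty subset $\Ph$, whose
elements $q$ are called \emph{phases}. The 4-leg tensor $A^{(q)}$ has
$qqqq$ component $1$ and all other components $0$. Let $\Ht$ be the Hilbert space
of 4-leg tensors $B$, indexed by $\I$, with $B_{qqqq}=0$ for every $q\in\Ph$. When
legs are grouped, we abbreviate the index $(q,\dots,q)$ to $q$.

Analytic means complex Fr\'echet differentiable. We use the standard facts that
continuous polynomials are analytic, that uniform limits of analytic maps are
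analytic, and that Cauchy's estimates hold.

\medskip\noindent{\bf Notation:} We always have $\|B\|<\eps\le1$. The symbol
$O(B^n)$ stands for a quantity of norm at most $K\|B\|^n$, with $K$
\emph{independent of $\eps$}. Thus anything which is $O(B^2)$ is also
$\eps\,O(B)$.

\section{RG map at low $T$: statement and general strategy}\label{sec:strategy}

\begin{theorem}[{\cite[Theorem 6.1]{KR2}}]\label{th:main}
Let $\Ph=\{+,-\}$. Fix $\delta,w>0$ such that $\alpha^{16}+(1-\alpha)^{16}$ is
bounded away from zero on
$\Pi=\{\alpha:\delta<\operatorname{Re}\alpha<1-\delta,\
|\operatorname{Im}\alpha|<w\}$. For every sufficiently small $\eps>0$ there are
analytic functions $\nu,\alpha'\in\mathbb C$ and $B'\in\Ht$ on
$\{(\alpha,B)\in\Pi\times\Ht:\|B\|<\eps\}$, real for real arguments, such that
\begin{equation}\label{eq:RG}
 Z\bigl(A(\alpha,B),L_x,L_y\bigr)
 =\nu^{L_xL_y/16}\,Z\bigl(A(\alpha',B'),L_x/4,L_y/4\bigr)
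\end{equation}
whenever $4$ divides $L_x$ and $L_y$, and
\[
 \nu=\alpha^{16}+(1-\alpha)^{16}+O(B^2),\qquad
 \alpha'=\frac{\alpha^{16}}{\alpha^{16}+(1-\alpha)^{16}}+O(B^2),\qquad
 B'=\eps^{1/2}O(B).
\]
\end{theorem}

We prove an unnormalized version, in which $\Ph$ is arbitrary.

\begin{prop}\label{pr:main}
Fix $\kappa\in(0,1)$. Let $0<\eps\le1$ and
$A=\sum_{q\in\Ph}\alpha_qA^{(q)}+B$, where $\kappa<|\alpha_q|<1/\kappa$,
$B\in\Ht$ and $\|B\|<\eps$. There is a 4-leg tensor $U$ indexed by $\I$, given by
a continuous polynomial in $B$ and the $\alpha_q^{\pm1}$ with real coefficients,
such that $Z(A,L_x,L_y)=Z(U,L_x/4,L_y/4)$ whenever $4$ divides $L_x$ and $L_y$,
and
\begin{equation}\label{eq:U}
 U=\sum_q\alpha_q^{16}A^{(q)}+\eps^{1/2}O(B),\qquad
 U_{qqqq}=\alpha_q^{16}+O(B^2).
\end{equation}
\end{prop}

Theorem~\ref{th:main} follows by taking $\alpha_+=\alpha$, $\alpha_-=1-\alpha$ and
\[
 \nu=U_{++++}+U_{----},\qquad \alpha'=\nu^{-1}U_{++++},\qquad
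 B'=\nu^{-1}\Bigl(U-\sum_qU_{qqqq}A^{(q)}\Bigr),
\]
since $\nu$ is bounded away from zero when $\eps$ is small.

\subsection{Rings}

Divide the lattice into $4\times4$ blocks, and each block into four $2\times2$
quadrants, numbered cyclically. Four neighbouring blocks look like this:
\begin{equation}\label{eq:pic}
 \begin{array}{|cc|cc|}\hline
 1&2&1&2\\ 4&\mathbf{\underline 3}&\mathbf{\underline 4}&3\\ \hline
 1&\mathbf{\underline 2}&\mathbf{\underline 1}&2\\ 4&3&4&3\\ \hline
 \end{array}
\end{equation}
Let $Q_i$ be the contraction of the four copies of $A$ in quadrant $i$. Four of its
eight legs leave the block. We group them into an \emph{outer} index $s\in\I^4$.
The other legs form two pairs, leading to quadrants $i-1$ and $i+1$ (mod $4$).
These pairs are the two \emph{inner} indices, and we regard $Q_i(s)$ as a matrix
in them.

More generally, a \emph{corner tensor} is a tensor $X(s)_{ab}$ with $s\in\I^4$ and
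with inner indices $a,b$ in arbitrary countable sets containing $\Ph$. Four corner
tensors form the \emph{ring}
\[
 [X_1,X_2,X_3,X_4](s_1,s_2,s_3,s_4)=\Tr X_1(s_1)X_2(s_2)X_3(s_3)X_4(s_4).
\]
The tensor of a block is $T=[Q_1,Q_2,Q_3,Q_4]$. For a matrix $M$, let
$e_q\otimes M$ be the corner tensor equal to $M$ at $s=q$ and to zero at all other
$s$. Let $P_q$ be the matrix whose only nonzero entry is a $1$ at $(q,q)$. At $B=0$
every $Q_i$ equals the \emph{vacuum}
\[
 V=\sum_qV^q,\qquad V^q=e_q\otimes\lambda_qP_q,\qquad \lambda_q=\alpha_q^4 .
\]

\subsection{The plan}

We will write $T$ as a ring of four new corner tensors. The tensor $U$ will be the
contraction of the four corner tensors underlined in \eqref{eq:pic}, which are
joined by their outer legs. If three of them are vacuum, the fourth is evaluated at
an outer index $s=q$. So only these components need to be really small.

\begin{definition}\label{def:small}
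A corner tensor $X$ is \emph{small} if
\[
 X=\eps^{-1/4}O(B),\qquad X(q)=\eps^{1/2}O(B)\quad\text{for all }q\in\Ph .
\]
An \emph{arc} is a ring in which every factor is small or equal to $V$, and at
least two adjacent factors are small.
\end{definition}

The aim is a ring whose factors are $V$ plus small. The obstacle is the part of
$Q_i(q)$ which is linear in $B$. But this part is just a matrix in the inner
indices, so we can hand it over to another corner and leave the vacuum in its
place. In Step~1 we isolate this part. In Step~2 we move it, and obtain a ring of
the desired form plus finitely many arcs. In Step~3 we absorb the arcs into the
ring and regroup.

\section{RG map construction}\label{sec:map}

This section proves Proposition~\ref{pr:main}. All norm bounds follow from
\eqref{eq:CS}.

\subsection{Step 1 - expanding a quadrant}

We use three kinds of corner tensors, which we call \emph{letters}:
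\begin{itemize}
\item the \emph{$V$-letter} of phase $q$ is $V^q$;
\item a \emph{$C$-letter} of phase $q$ is a tensor $e_q\otimes M$ with $M=O(B)$
 and $P_{q'}M=MP_{q'}=0$ for all phases $q'\ne q$;
\item an \emph{$E$-letter} is a tensor $X=O(B)$ with $X(q)=O(B^2)$ for all $q\in\Ph$.
\end{itemize}
Note that $E$-letters are small. Note also that a ring vanishes if $V^q$ is
adjacent to a $C$-letter of another phase.

\begin{lemma}\label{le:letters}
We have $Q_i=V+C_i+E_i$, where $E_i$ is an $E$-letter and $C_i=\sum_qC_i^q$ is a sum
of $C$-letters $C_i^q=e_q\otimes M_i^q$. Moreover:
\begin{itemize}
\item[(a)] a ring in which $C_i$ stands between two $V$'s vanishes;
\item[(b)] $[C_1^{q_1},C_2^{q_2},C_3^{q_3},C_4^{q_4}]=0$ unless $q_i=q_{i+1}$ for
 some $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Substitute $A=\sum_q\alpha_qA^{(q)}+B$ at the four sites of the quadrant. In a
nonzero term, adjacent sites not carrying $B$ have the same phase. The terms
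without $B$ add up to $V$. In a term with one $B$, the other three sites have a
common phase $q$. Each side of the quadrant then has a leg equal to $q$, so neither
the outer index nor an inner index can be a different phase. Let $M^q_i$ be the
sum of these terms of phase $q$, evaluated at $s=q$. Then $C^q_i$ is a $C$-letter.
The remainder $E_i$ is $O(B)$, and $E_i(q)$ contains only terms with at least two
$B$'s.

For (a) it remains to note that $(M_i^q)_{qq}=4\alpha_q^3B_{qqqq}=0$.

For (b), each term has four $B$'s in the block. Eight lattice bonds join different
quadrants: the four sides of the central plaquette, and four further bonds,
disjoint from it and from each other. Four sites cannot touch all eight. Hence some
bond between two quadrants has no $B$ at either end, and these two quadrants have
the same phase.
\end{proof}

\subsection{Step 2 - moving the $C$-letters}

\begin{lemma}\label{le:long}
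Let $X_1,\dots,X_4$ be letters, at most one of them a $V$-letter. If all four are
$C$-letters, assume that two adjacent ones have the same phase. Then
$[X_1,X_2,X_3,X_4]$ is equal to an arc.
\end{lemma}

\begin{proof}
We may assume that the ring is nonzero and that not all letters are $E$-letters.
Rotate the labels so that $X_4=e_q\otimes M_4$ is the $V$-letter if there is one,
and a $C$-letter otherwise. If all four are $C$-letters, arrange also that $X_3$ has
phase $q$. In all cases $X_1,X_2,X_3$ are $O(B)$. In the formulas below, components
not displayed are zero.

\emph{Case 1: a neighbour of $X_4$ is a $C$-letter of phase $q$.} By symmetry let it
be $X_3=e_q\otimes M_3$. We move $M_4$ to corner 1 and $M_3$ to corner 2:
\[
 X_1'(s)_{q,(a,b)}=\eps^{1/2}\lambda_q^{-2}\bigl(M_4X_1(s)\bigr)_{ab},\qquad
 X_2'(s)_{(a,b),q}=\eps^{-1/2}\bigl(X_2(s)M_3\bigr)_{ba}.
\]
The ring equals $[X_1',X_2',V,V]$. Since $X_2M_3=O(B^2)$, both new tensors are
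$\eps^{1/2}O(B)$, hence small.

\emph{Case 2: otherwise.} For $i\le3$ put $k_i=\eps^{1/2}$ if $X_i$ is a $C$-letter
and $k_i=\eps^{-1/4}$ if it is an $E$-letter. Then $k_iX_i$ is small. We move $M_4$
to the opposite corner:
\begin{gather*}
 X_1'(s)_{q,(a,b)}=k_1X_1(s)_{ab},\qquad X_3'(s)_{(c,d),q}=k_3X_3(s)_{cd},\\
 X_2'(s)_{(a,b),(c,d)}=k_2X_2(s)_{bc}\,\frac{(M_4)_{da}}{\lambda_q\,k_1k_2k_3}.
\end{gather*}
The ring equals $[X_1',X_2',X_3',V]$. This is an arc provided that
$\|M_4\|\le\mathrm{const}\cdot k_1k_2k_3$. If $X_4$ is a $V$-letter, then both its
neighbours are $E$-letters, so $k_1k_2k_3\ge1$. If $X_4$ is a $C$-letter, then at
least one of the other three is an $E$-letter, so $k_1k_2k_3\ge\eps^{3/4}$, while
$\|M_4\|\le\mathrm{const}\cdot\eps$.
\end{proof}

Rings with two $V$'s are not covered by this lemma. In them we will move a $C$ onto
its neighbour, and keep the result as a correction to that corner. This correction is
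\begin{equation}\label{eq:D}
 D_i(s)=\sum_q\lambda_q^{-1}P_q\Bigl((C_i+E_i)(s)\,M^q_{i+1}
        +M^q_{i-1}\,E_i(s)\Bigr)P_q .
\end{equation}
It is $O(B^2)$, so it is an $E$-letter.

\begin{lemma}\label{le:short}
Let $Y_i=V+E_i+D_i$. Then $T-[Y_1,Y_2,Y_3,Y_4]$ is a finite sum of arcs.
\end{lemma}

\begin{proof}
Expand $T$ in $V,C_i,E_i$, and expand $[Y_1,Y_2,Y_3,Y_4]$ in $V,E_i,D_i$. The terms
containing only $V$'s and $E$'s cancel.

Consider a term of $T$ containing a $C$. If it has at most one $V$, split it
according to phases; it is a sum of arcs by Lemmas~\ref{le:letters}(b) and
\ref{le:long}. Otherwise, by Lemma~\ref{le:letters}(a), it vanishes or is a rotation
of one of the patterns $CCVV$, $ECVV$, $EVVC$. By \eqref{eq:D},
\[
 [C_1+E_1,C_2,V,V]+[E_1,V,V,C_4]=[D_1,V,V,V].
\]
So these terms cancel against the terms with one $D$ and three $V$'s.

The remaining terms of $[Y_1,Y_2,Y_3,Y_4]$ contain a $D$ and at least one more
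$E$-letter. If two $E$-letters are adjacent, the term is an arc. If not, then up to
rotation it is $[D_1,V,F,V]$ with $F=E_3$ or $D_3$. In that case we undo the move:
\[
 [D_1,V,F,V]=\sum_q\Bigl([\,C_1+E_1,\ e_q\otimes M_2^qP_q,\ F,\ V^q\,]
 +[\,E_1,\ V^q,\ F,\ e_q\otimes P_qM_4^q\,]\Bigr).
\]
Indeed, both sides equal $\lambda_q^2D_1(s_1)_{qq}F(s_3)_{qq}$ when $s_2=s_4=q\in\Ph$,
and vanish for all other $s_2,s_4$. The right side is a sum of rings of letters
with exactly one $V$-letter, so Lemma~\ref{le:long} applies.
\end{proof}

\subsection{Step 3 - absorbing the arcs and regrouping}

\begin{lemma}\label{le:absorb}
Let $Y_i=V+\Delta_i$ with each $\Delta_i$ small, and let $W$ be an arc. Then
\[
 [Y_1,Y_2,Y_3,Y_4]+W=[Y_1',Y_2',Y_3',Y_4'],
\]
where each $Y_i'-V$ is small, and $Y_i'(s)_{qq}=Y_i(s)_{qq}$ for all $s$ and
$q\in\Ph$.
\end{lemma}

\begin{proof}
Say the first two factors of $W$ are small. Replace each factor $V$ of $W$ by
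$Y_i-\Delta_i$ and expand. This writes $W$ as a sum of at most four rings $W^\mu$.
Each has small factors $X^\mu_i$ on a set of corners $S_\mu\supset\{1,2\}$, and the
factors $Y_i$ elsewhere. Every such set is connected in the 4-cycle. On each bond
with both ends in $S_\mu$, rename the indices of $W^\mu$ by a fresh index set,
disjoint from all others in use. Put
\[
 Y_i'=Y_i+\sum_{\mu:\ i\in S_\mu}X_i^\mu ,
\]
and expand $[Y_1',Y_2',Y_3',Y_4']$. A fresh index can only be matched within the same
$\mu$. So a nonzero term containing one $X_i^\mu$ contains $X^\mu_j$ for all
$j\in S_\mu$. Two values of $\mu$ cannot occur together, because both would occupy
corner 1. The sum is therefore $[Y_1,Y_2,Y_3,Y_4]+\sum_\mu W^\mu$. Finally, every
$X_i^\mu$ has a fresh inner index, so $X_i^\mu(s)_{qq}=0$.
\end{proof}

\begin{proof}[End of proof of Proposition~\ref{pr:main} and Theorem~\ref{th:main}]
Apply Lemma~\ref{le:absorb} to the arcs of Lemma~\ref{le:short}, one at a time. Their
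number does not depend on $\eps$. We obtain
\[
 T=[V+\Delta_1,\dots,V+\Delta_4],\qquad \Delta_i\text{ small},\qquad
 \Delta_i(s)_{qq}=(E_i+D_i)(s)_{qq}.
\]
Substitute this for every block, and let $U$ be the contraction of the four corner
tensors underlined in \eqref{eq:pic}. This only regroups an absolutely convergent
sum, so $Z(A,L_x,L_y)=Z(U,L_x/4,L_y/4)$. Each side of $U$ carries a pair of inner
indices, and opposite sides have the same countably infinite index set. We identify
this set with $\I$ in such a way that $(q,q)$ becomes $q$.

Expand $U$ in the $\Delta_i$. The term without $\Delta$ is
$\sum_q\alpha_q^{16}A^{(q)}$. In a term with one $\Delta_i$, the three $V$'s have a
common phase $q$ and force its outer index to be $q$. Such a term is
$\eps^{1/2}O(B)$. The other terms are $\eps^{-1/2}O(B^2)=\eps^{1/2}O(B)$. This is the
first bound in \eqref{eq:U}. In $U_{qqqq}$ all inner indices equal $q$, so we may
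replace $\Delta_i$ by the $E$-letter $E_i+D_i$. The same expansion then gives
$\alpha_q^{16}+O(B^2)$.

We used finitely many sums, contractions, restrictions and renamings of indices, and
multiplications by $\alpha_q^{\pm1}$ and by real constants. None of the choices
depended on the values of $\alpha_q$ or $B$. So $U$ is a continuous polynomial with
real coefficients.
\end{proof}

\begin{remark}
Quadrants of size $2\times2$ were needed only to separate the phases in
Lemma~\ref{le:letters}. With one phase, that lemma is immediate for quadrants
consisting of a single site, with $\lambda_q=\alpha_q$. The proof then gives the
bound $B'=\eps^{1/2}O(B)$ near the high-temperature fixed point with rescaling
factor $2$, where \cite{KR1,KR2} use $4$.
\end{remark}

\section{Free energy and magnetization at low $T$}\label{sec:free}

We now recover the consequences of Theorem~\ref{th:main} proved in
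\cite[Sec.~7]{KR2}. The argument is short because we compare the free energy with
that of one phase at a time, in the spirit of the metastable free energies of
Pirogov--Sinai theory \cite{Z}. Every term of the resulting series vanishes at $B=0$,
and so the differentiated series converges uniformly up to the transition.

In this section $L=4^n$ with $n\ge1$, and we put
\[
 f_L=L^{-2}\ln Z\bigl(A(\alpha,B),L,L\bigr),\qquad
 \alpha_+=\alpha,\quad\alpha_-=1-\alpha,\qquad h=\ln(\alpha_+/\alpha_-).
\]

\subsection{Properties of the RG map}

We start with the stable fixed points $A^{(q)}$, $q=\pm$. Apply
Proposition~\ref{pr:main} with $\Ph=\{q\}$ to $A^{(q)}+F$, where $F_{qqqq}=0$ and
$\|F\|<\eps_0\le1$. Write $U=\nu_0(F)(A^{(q)}+F')$ with $F'_{qqqq}=0$. For small
$\eps_0$ we have $\|F'\|\le\frac12\|F\|$, and both $\nu_0$ and $Z(A^{(q)}+F,4,4)$ are
within $\frac12$ of $1$. So the iterates $F_j$ tend to zero, and for $L=4^{n+1}$
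\[
 \phi_L(F):=L^{-2}\ln Z(A^{(q)}+F,L,L)
 =\sum_{j=0}^{n-1}16^{-j-1}\ln\nu_0(F_j)+16^{-n-1}\ln Z(A^{(q)}+F_n,4,4).
\]
These functions are analytic, uniformly bounded, real for real $F$, and uniformly
convergent as $L\to\infty$.

With $z=e^{-qh}$ we have $A(\alpha,B)=\alpha_q\bigl(A^{(q)}+zA^{(-q)}+(1+z)B\bigr)$.
Hence, for $|z|<\eps_0/2$ and $\|B\|<\eps_0/4$,
\begin{equation}\label{eq:psi}
 f_L=\ln\alpha_q+\psi_{q,L},\qquad
 \psi_{q,L}=\phi_L\bigl(zA^{(-q)}+(1+z)B\bigr).
\end{equation}
The limit $\psi_q$ of $\psi_{q,L}$ is bounded and analytic in $(z,B)$. It vanishes at
$B=0$, where $\psi_{q,L}=L^{-2}\ln(1+z^{L^2})$. Fix $H$ with $e^{-H}\le\eps_0/4$.
Cauchy's estimates give
\begin{equation}\label{eq:dpsi}
 \partial_h\psi_q=O(B),\qquad\partial_B\psi_q=O(1)\qquad
 (qh\ge H,\ \|B\|\le\eps_0/8).
\end{equation}

Now take the map of Theorem~\ref{th:main}, with $\delta$ so small that the interval
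$|h|\le H$ is mapped into $\Pi$. Fix $\rho\in(0,H)$ such that the complex
$2\rho$-neighbourhood of this interval is also mapped into $\Pi$. From now on
$\eps\le\eps_0/4$ is sufficiently small. Put $g_q=\ln(U_{qqqq}/\alpha_q^{16})$ and
$g=g_+-g_-$. In the coordinates $x=(h,B)$ the map satisfies
\begin{equation}\label{eq:h}
 \nu\alpha_q'=\alpha_q^{16}e^{g_q},\qquad h'=16h+g(x).
\end{equation}
For complex $h$ within $\rho$ of $[-H,H]$ and $\|B\|<\eps/2$, the bounds
$g_q=O(B^2)$, $B'=\eps^{1/2}O(B)$ and Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
 \partial_hg_q=O(B^2),\qquad\partial_Bg_q=O(B),\qquad
 \|B'\|,\|\partial_hB'\|\le\tfrac12\|B\|,\qquad\|\partial_BB'\|\le\tfrac12 .
\end{equation}
In particular $g$ and $B'$ are $\frac34$-Lipschitz there, in the norm
$\max(|h|,\|B\|)$.

For real $x$ with $\|B\|<\eps/2$, let $x_j=(h_j,B_j)$ be the trajectory starting at
$x_0=x$. We stop it at the first time $N\in\{0,1,\dots,\infty\}$ with $|h_N|>H$. We
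have $\|B_j\|\le2^{-j}\|B\|$.

\begin{prop}\label{pr:flow}
There is a real-analytic function $h_c(B)=O(B^2)$ on $\|B\|<\eps/2$ with the
following properties. If $h=h_c(B)$, then $|h_j|\le\rho$ for all $j$ and
$x_j\to(0,0)$. If $q(h-h_c(B))>0$, then $N<\infty$ and $qh_N>H$; thus the trajectory
enters the basin of the stable fixed point $A^{(q)}$ found above.
\end{prop}

\begin{proof}
We use the usual sequence-space construction of a stable manifold \cite{Irwin}. Fix a
complex $B$. Consider all complex sequences $(h_j,B_j)_{j\ge0}$ with $B_0=B$,
$|h_j|\le\rho$ and $\|B_j\|\le\|B\|$. The substitution
\[
 h_j\leftarrow\tfrac1{16}\bigl(h_{j+1}-g(h_j,B_j)\bigr),\qquad
 B_{j+1}\leftarrow B'(h_j,B_j)
\]
maps this set to itself, and is a $\frac34$-contraction in the supremum norm. Its
fixed point $(h_j^c,B_j^c)$ is a trajectory. It is the uniform limit of the iterates
of the constant sequence $(0,B)$, so it is analytic in $B$ and real for real $B$.
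Since $h^c_j=-\sum_{k\ge j}16^{j-k-1}g(h^c_k,B^c_k)$, we have $h_j^c=4^{-j}O(B^2)$.
Set $h_c=h_0^c$.

Now let $x$ be real, put $u_j=q(h_j-h_j^c)$, and suppose $u_0>0$. If $j<N$ and
$\|B_j-B_j^c\|\le u_j$, then the Lipschitz bounds give
$u_{j+1}\ge15u_j\ge\|B_{j+1}-B^c_{j+1}\|$. By induction $u_j\ge15^ju_0$ up to time
$N$. So $N<\infty$. Since $u_N>0$ and $|h^c_N|<H$, we get $qh_N>H$.
\end{proof}

Let $\alpha_c(B)=\frac12+O(B^2)$ be the value of $\alpha$ corresponding to $h_c(B)$.

\subsection{The free energy}

\begin{theorem}\label{th:free}
For $\alpha\in[0,1]$ and real $B$ with $\|B\|<\eps/2$, the limit
$f=\lim_{L\to\infty}f_L$ exists and is continuous. Where $\alpha\ne\alpha_c(B)$ it is
real-analytic, and the magnetization $m=\lim_{L\to\infty}\partial_\alpha f_L$ exists
and equals $\partial_\alpha f$.
\end{theorem}

\begin{proof}
By \eqref{eq:RG} and \eqref{eq:h},
\begin{equation}\label{eq:rec}
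 f_L(x)-\ln\alpha_q=\tfrac1{16}g_q(x)+\tfrac1{16}\bigl(f_{L/4}(x')-\ln\alpha_q'\bigr).
\end{equation}
Let $q(h-h_c(B))>0$. Iterate \eqref{eq:rec} $N$ times, use \eqref{eq:psi}, and let
$L\to\infty$. This gives
\begin{equation}\label{eq:f}
 f(x)=\ln\alpha_q+\sum_{j<N}16^{-j-1}g_q(x_j)+16^{-N}\psi_q(x_N).
\end{equation}
With $N$ held fixed, the same computation is valid in a complex neighbourhood of
$x$, and the convergence is uniform there. (At $\alpha=0,1$ we have $N=0$ and use
$z$ in place of $h$.) This proves the analyticity of $f$ and the convergence of the
derivatives.

If $h=h_c(B)$, iterate \eqref{eq:rec} down to the $4\times4$ lattice. The partition
function there tends to $2\cdot2^{-16}$, because $x_j\to(0,0)$. So \eqref{eq:f} holds
for both values of $q$, with $N=\infty$ and no last term. As $x$ approaches such a
point, $N\to\infty$ and each $x_j$ converges. Since $g_q$ and $\psi_q$ are bounded,
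\eqref{eq:f} shows that $f$ is continuous there.
\end{proof}

\subsection{The magnetization}

\begin{theorem}\label{th:mag}
For real $B$ with $\|B\|<\eps/2$, the one-sided limits of $m$ at $\alpha_c(B)$ exist,
and
\[
 m(\alpha_c(B)^\pm,B)=\pm2+O(B^2).
\]
In particular the magnetization is discontinuous.
\end{theorem}

\begin{proof}
Let a dot denote the derivative with respect to the initial $h$, at fixed initial $B$.
We claim that $|\dot h_j|\le2\cdot16^j$ and $\|\dot B_j\|\le8^j\|B\|$ up to time $N$.
This is clear for $j=0$. Suppose it holds up to time $j<N$. By \eqref{eq:cauchy} and
$\|B_k\|\le2^{-k}\|B\|$, we get $\|\dot B_{j+1}\|\le\frac32\,8^j\|B\|$ and
\begin{equation}\label{eq:dom}
 16^{-k}\Bigl|\frac{d}{dh}g_q(x_k)\Bigr|\le K4^{-k}\|B\|^2\qquad(k\le j),
\end{equation}
where $K$ depends only on the constants in \eqref{eq:cauchy}. By \eqref{eq:h},
\begin{equation}\label{eq:hdot}
 16^{-j-1}\dot h_{j+1}=1+\sum_{k\le j}16^{-k-1}\frac d{dh}g(x_k)=1+O(B^2).
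\end{equation}
For small $\eps$ this closes the induction.

Now differentiate \eqref{eq:f} at fixed $N$, and let $h\to h_c(B)$ from the side $q$.
Then $N\to\infty$. By \eqref{eq:dpsi} and the claim, the derivative of the last term
is $2^{-N}O(B)$, which tends to zero. In the sum we pass to the limit term by term,
using \eqref{eq:dom}. Since $dh/d\alpha$ is continuous and bounded near $\alpha_c(B)$,
we obtain
\begin{equation}\label{eq:m}
 m(\alpha_c(B)^\pm,B)=\pm\frac1{\alpha_\pm}
 +\sum_{j\ge0}16^{-j-1}\frac d{d\alpha}g_\pm(x_j),
\end{equation}
evaluated at $\alpha=\alpha_c(B)=\frac12+O(B^2)$. The sum is $O(B^2)$ by
\eqref{eq:dom}.
\end{proof}

\begin{remark}
Eq.~\eqref{eq:m} also gives the formula of \cite{KR2}. By \eqref{eq:h},
\[
 \ln\alpha_q+\sum_{j<n}16^{-j-1}g_q(x_j)
 =16^{-n}\ln\alpha_q(x_n)+\sum_{j<n}16^{-j-1}\ln\nu(x_j).
\]
Differentiate at $\alpha_c(B)$ and let $n\to\infty$. The result is
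$m(\alpha_c(B)^\pm,B)=\pm2d(B)+\delta m(B)$, with
\[
 d(B)=\lim_{n\to\infty}16^{-n}\frac{d}{d\alpha}\alpha(x_n),\qquad
 \delta m(B)=\sum_{j\ge0}16^{-j-1}\frac d{d\alpha}\ln\nu(x_j).
\]
By \eqref{eq:dom} and \eqref{eq:hdot}, the limit exists and $d(B)=1+O(B^2)$. Hence the
series converges and $\delta m(B)=O(B^2)$. In \cite{KR2} these errors are proved to be
$O(B)$, and the quadratic bounds are stated without proof.
\end{remark}

\section{Final remarks and open problems}\label{sec:final}

The contraction in Theorem~\ref{th:main} comes from a single observation: a corner
tensor with a fixed outer index is a matrix, and a matrix can be handed to another
corner of the ring. We close with three questions that we have not addressed.
\begin{itemize}
\item Proposition~\ref{pr:main} supplies the RG map for any finite number of phases, as
 anticipated in \cite{KR2}. For three or more phases it remains to derive the full
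 phase diagram. One would shrink $\Ph$ each time one of the weights becomes
 negligible.
\item The parameter $\eps$ enters the definition of the map only in
 Lemma~\ref{le:long}. Is there an analytic map, independent of $\eps$, with
 $B'=O(B^2)$?
\item In three dimensions the ring becomes a cube. Can the moves of Step~2 be combined
 with the methods of \cite{Ebel} to treat low temperatures there?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{LN} M.~Levin and C.~P.~Nave, Tensor renormalization group approach to
two-dimensional classical lattice models, \emph{Phys. Rev. Lett.} {\bf 99} (2007)
120601.

\bibitem{KR1} T.~Kennedy and S.~Rychkov, Tensor RG approach to high-temperature fixed
point, \emph{J. Stat. Phys.} {\bf 187} (2022) 33, arXiv:2107.11464.

\bibitem{KR2} T.~Kennedy and S.~Rychkov, Tensor renormalization group at low
temperatures: discontinuity fixed point, \emph{Ann. Henri Poincar\'e} {\bf 25} (2024)
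773--841, arXiv:2210.06669.

\bibitem{NN} B.~Nienhuis and M.~Nauenberg, First-order phase transitions in
renormalization-group theory, \emph{Phys. Rev. Lett.} {\bf 35} (1975) 477.

\bibitem{GKK} K.~Gaw\k{e}dzki, R.~Koteck\'y and A.~Kupiainen, Coarse-graining approach
to first-order phase transitions, \emph{J. Stat. Phys.} {\bf 47} (1987) 701.

\bibitem{EV} G.~Evenbly and G.~Vidal, Tensor network renormalization,
\emph{Phys. Rev. Lett.} {\bf 115} (2015) 180405, arXiv:1412.0732.

\bibitem{EKR} N.~Ebel, T.~Kennedy and S.~Rychkov, Tensor renormalization group meets
computer assistance, arXiv:2506.03247.

\bibitem{YGW} S.~Yang, Z.-C.~Gu and X.-G.~Wen, Loop optimization for tensor network
renormalization, \emph{Phys. Rev. Lett.} {\bf 118} (2017) 110504.

\bibitem{Ebel} N.~Ebel, 3D tensor renormalisation group at high temperatures,
arXiv:2401.04229.

\bibitem{Z} M.~Zahradn\'{\i}k, An alternate version of Pirogov--Sinai theory,
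\emph{Commun. Math. Phys.} {\bf 93} (1984) 559.

\bibitem{Irwin} M.~C.~Irwin, On the stable manifold theorem,
\emph{Bull. London Math. Soc.} {\bf 2} (1970) 196.

\end{thebibliography}

\end{document}
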